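# The maximum number of convex layers of a point set of given spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a finite set in $\mathbb R^d$. We peel it in rounds, each time deleting all vertices of the current convex hull, and write $L(X)$ for the number of rounds. The spread $\Delta$ of $X$ is the ratio of its largest distance to its smallest. For evenly distributed sets, which have $\Delta=O(|X|^{1/d})$, Ambrus, Nielsen and Wilson proved $L(X)=O(|X|^{2/d})$ and constructed examples with $\Omega(|X|^{2/d-1/(d2^{d-1})})$ layers. We close this gap in every dimension by proving that $L(X)=O(\Delta^{2-2^{1-d}})$ for all $X$. More generally, we determine up to a constant factor the maximum number of layers of $n$ points of spread $\Delta$, for all $n$ and $\Delta$.

## 1 Introduction

Let $X$ be a finite set in $\mathbb R^d$. Put $X_0=X$, and let $X_{t+1}$ be obtained from $X_t$ by deleting all vertices of $\operatorname{conv}X_t$. The nonempty sets $X_t\setminus X_{t+1}$ are the *convex layers* of $X$, and their number $L(X)$ is the *layer number*. We are interested in how large $L(X)$ can be.

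Nested simplices have linearly many layers, but their distances vary widely. The question becomes interesting once we bound the *spread*, the ratio of the largest to the smallest distance in $X$. Call a set *separated* if any two of its points are at distance at least $1$. Up to scaling, sets of spread at most $\Delta$ are separated sets of diameter at most $\Delta$.

**Definition.** For real $n,\Delta\ge1$, let $L_d(n,\Delta)$ be the maximum of $L(X)$ over all separated sets $X\subset\mathbb R^d$ with at most $n$ points and diameter at most $\Delta$.

Earlier work concerns *evenly distributed* sets: $n$-point subsets of the unit ball whose minimum distance is $\Omega(n^{-1/d})$. Choi, Joo and Kim [5] showed that they have $O(n^{(d+1)/(2d)})$ layers, and that this is sharp in the plane. Ambrus, Nielsen and Wilson [1] proved that their maximum layer number lies between
$$\Omega\big(n^{\frac2d-\frac1{d2^{d-1}}}\big)\qquad\text{and}\qquad O\big(n^{\frac2d}\big).$$
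To our knowledge, the correct exponent has remained unknown for every $d\ge3$. In $\mathbb R^3$, for instance, it was known to lie between $7/12$ and $2/3$.

Our main result determines it. Throughout, $d$ is fixed and implicit constants may depend on it.

**Theorem 1.** *Every finite set $X\subset\mathbb R^d$ of spread $\Delta$ satisfies*
$$L(X)=O\big(\Delta^{2-2^{1-d}}\big).$$

Theorem 1 is the densest case of the following statement.

**Theorem 2.** *Let $0\le k\le d-1$ be an integer. For all $n,\Delta\ge1$,*
$$L_d(n,\Delta)=O\Big(\Delta^2\big(n/\Delta^{k+2}\big)^{2^{-k}}\Big).$$
*If $\Delta^k\le n\le\Delta^{k+1}$, this bound is attained up to a constant factor, even by sets in general position.*

Thus, as $n$ passes $\Delta,\Delta^2,\Delta^3,\dots$, the order of $L_d(n,\Delta)$ is successively
$$n,\qquad \Delta^{1/2}n^{1/2},\qquad \Delta\, n^{1/4},\qquad \Delta^{11/8}n^{1/8},\qquad\dots$$
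The list ends at $n=\Delta^d$, since a separated set of diameter $\Delta$ has $O(\Delta^d)$ points.

**Corollary 3.** *The maximum layer number of evenly distributed $n$-point sets in $\mathbb R^d$ is $\Theta\big(n^{2/d-1/(d2^{d-1})}\big)$.*

Our approach has a parallel in Simon's work on peeling sequences [11]. He assembles a set from flattened copies of smaller examples. While the copies together surround, or *defend*, the origin, each is peeled like a one-dimensional object.

We use flat blocks in both directions. Our examples are built recursively from them, extending the construction of [1]. The main work is the converse: a set that peels slowly must *contain* flat blocks. If few points are deleted per round, a typical deleted point is the farthest point from a large convex set of centres. This forces its closest competitors to lie near a flat of lower dimension. To exploit this, we first solve an auxiliary problem: how long can a flat block survive when the rest of the set defends it?

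**Related work.** Convex layers are used to order multivariate data [2], and in the plane they can be computed in optimal time [4]. For random points, Dalal [6] found the order of the expected layer number, and Calder and Smart [3] found the limit shape. For integer grids, see Har-Peled and Lidický [8] and Yan [14]. The effect of small spread has also been studied for convex polygons [13] and Delaunay triangulations [7]. Peeling sequences, where one vertex is deleted at a time, are counted in [9, 11, 12].

Section 2 solves the auxiliary problem. Section 3 gives the construction for Theorem 2. Section 4 proves the upper bound in Theorem 2 and deduces Theorem 1 and Corollary 3. Section 5 contains a consequence for peeling sequences and an open problem.

## 2 Clearing a flat block

We will use two elementary facts.

**Observation 4.**

a) *For any $z\in\mathbb R^d$, a point of $X_t$ farthest from $z$ is a vertex of $\operatorname{conv}X_t$. Hence it does not belong to $X_{t+1}$.*

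b) *Let $V$ be a $k$-dimensional linear subspace and let $r,w\ge1$. A separated set has $O(r^kw^{d-k})$ points $x$ with $|x|\le r$ and $\operatorname{dist}(x,V)\le w$.*

Part a) holds because $|x-z|^2$ is strictly convex in $x$. For b), the open balls of radius $1/2$ around these points are disjoint. They lie in a box with $k$ sides of length $2r+1$ and $d-k$ sides of length $2w+1$.

Suppose now that a set lies in a ball, and that its points near the bounding sphere are close to a $k$-dimensional affine subspace, or *$k$-flat*. These points are our block. Nothing but separation is assumed about the points deeper in the ball.

**Definition (Clearing number).** For $0\le k\le d$ and $\eta,w\ge1$, let $T_k(\eta,w)$ be the least integer $s\ge0$ with the following property, or $\infty$ if there is none. Let $X\subset\mathbb R^d$ be finite and separated, and let $z\in\mathbb R^d$ and $m\in\mathbb R$ be such that

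- $|x-z|^2\le m$ for all $x\in X$, and
- the points $x\in X$ with $|x-z|^2>m-\eta$ lie within distance $w$ of a common $k$-flat.

Then $|x-z|^2\le m-\eta/2$ for all $x\in X_s$.

The case of dimension zero is a matter of counting.

**Proposition 5.** $T_0(\eta,w)\le(2w+1)^d$.

*Proof.* The block lies in a ball of radius $w$, so comparing volumes shows that it has at most $(2w+1)^d$ points. As long as part of it remains, it contains a farthest remaining point from $z$. By Observation 4 a), it loses a point in each round. ∎

Here is the main result of this section.

**Theorem 6.** *For all $0\le k\le d$ and $w\ge1$, there is a constant $C=C(d,k,w)$ such that*
$$T_k(\eta,w)\le C\eta^{1-2^{-k}}\qquad\text{for all }\eta\ge1.$$

The induction step rests on the next lemma, which says that a point can survive for long only if it has many neighbours. Comparing the layers with balls is also the starting point of [1, 5]. The new step is to let the centre vary and to study the shape of the farthest-point cells.

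We use John's theorem [10]: for every compact convex set $K\subset\mathbb R^k$ with nonempty interior, there are a point $o$ and an ellipsoid $E$ centred at the origin with $o+E\subset K\subset o+kE$.

**Lemma 7.** *Let $1\le k\le d$ and $w\ge1$, and assume that Theorem 6 holds for $0,\dots,k-1$. Then there is a constant $c=c(d,k,w)>0$ with the following property.*

*Let $X\subset\mathbb R^d$ be finite and separated, and let $\tau\ge1$ be an integer with $0\in X_{\tau-1}$. Let $V$ be a $k$-dimensional linear subspace and let $\rho\ge1$. Suppose that a function $\varphi(x)=|x|^2+b\cdot x$ satisfies*

*(i) $\varphi(x)\le\rho^2-|x|^2$ for all $x\in X$;*

*(ii) $\varphi(x)\le-\rho^2-|x|^2$ for all $x\in X$ with $\operatorname{dist}(x,V)>w$.*

*Put $v=\max\{1,\rho^2/\tau\}$ and $Z=\{x\in X:\ |x|\le2\rho,\ \operatorname{dist}(x,V)\le w\}$. Then*
$$|Z|\ \ge\ c\,\tau\prod_{j=1}^k\max\Big\{1,\ \frac{\rho}{v^{2^{j-1}}}\Big\}.$$

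*Proof.* **Step 1: moving the centre.** Let $B=\{y\in V:|y|\le\rho/2\}$, and let $\operatorname{vol}$ denote $k$-dimensional volume in $V$. For $y\in B$, define
$$\varphi_y(x)=\varphi(x)+2y\cdot x=|x-z_y|^2-|z_y|^2,\qquad\text{where } z_y=-b/2-y.$$
We have $2y\cdot x-|x|^2\le|y|^2\le\rho^2/4$. So (i) gives $\varphi_y\le5\rho^2/4$ on $X$, and (ii) gives $\varphi_y(x)\le-3\rho^2/4$ for $x\in X$ with $\operatorname{dist}(x,V)>w$. If $x\in X$ and $|x|>2\rho$, then (i) gives
$$\varphi_y(x)\le\rho^2-|x|^2+\rho|x|<-\rho^2.$$
Consequently,
$$x\in X\ \text{ and }\ \varphi_y(x)>-\rho^2/2\quad\Longrightarrow\quad x\in Z.\tag{1}$$

For every integer $t\ge0$, put
$$g_t(y)=\max\big(\{-\rho^2\}\cup\{\varphi_y(x):x\in X_t\}\big).$$
For fixed $y$, this sequence is nonincreasing, and its total decrease is at most $9\rho^2/4$.

If $t<\tau$, then $0\in X_t$, so $g_t(y)\ge0$. By (1) and Observation 4 a), the maximum is then attained at a point of $Z\cap(X_t\setminus X_{t+1})$.

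For $t<\tau$ and $p\in Z\cap(X_t\setminus X_{t+1})$, define the *cell*
$$K_p=\{y\in B:\ \varphi_y(p)\ge\varphi_y(q)\text{ for all }q\in X_t\}.$$
Since $\varphi_y(p)$ is affine in $y$, cells are compact and convex. If several points of the same layer give the same affine function on $V$, keep the cell of only one of them. The cells of round $t$ then cover $B$ and overlap in sets of volume zero. Each point is deleted only once, so all rounds together have at most $|Z|$ cells.

**Step 2: choosing a typical round and centre.** The set $\{0,\dots,\tau-1\}\times B$ has measure $\tau\operatorname{vol}B$. We discard three kinds of pairs $(t,y)$, each making up at most a quarter of it.

First, discard $(t,y)$ if $y$ lies in a cell of round $t$ of volume at most $\tau\operatorname{vol}B/(4|Z|)$. There are at most $|Z|$ cells, so this removes at most a quarter.

Second, let $\varepsilon=1/(4k)$. For each remaining cell $K_p$, choose $o$ and $E\subset V$ by John's theorem. Discard the pairs of its round for which $y\in K_p$ lies outside $(1-\varepsilon)K_p+\varepsilon o$. This is a fraction $1-(1-\varepsilon)^k\le1/4$ of the cell. Every other $y\in K_p$ satisfies
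$$y+\varepsilon E\subset(1-\varepsilon)K_p+\varepsilon(o+E)\subset K_p.$$

Third, discard $(t,y)$ if $g_t(y)-g_{t+s}(y)>9vs$ for some integer $s\ge1$. We bound these pairs by the covering argument of Riesz's rising sun lemma. Fix $y$. Take the first such $t$ with a corresponding $s$, then the first such $t'\ge t+s$, and continue in this way. The resulting intervals $[t,t+s)$ are disjoint and cover all these rounds. Their total length is at most
$$\frac{9\rho^2/4}{9v}\le\frac{\tau}{4}.$$

Some pair $(t,y)$ survives. Fix it, together with a cell $K_p\ni y$ of round $t$ and its ellipsoid $E$. We have
$$\operatorname{vol}K_p>\frac{\tau\operatorname{vol}B}{4|Z|},\tag{2}$$
$$y+\varepsilon E\subset K_p,\tag{3}$$
$$g_t(y)-g_{t+s}(y)\le9vs\quad\text{for all integers }s\ge0.\tag{4}$$

Let $\beta_1\le\dots\le\beta_k$ be the semi-axes of $E$, with orthonormal directions $e_1,\dots,e_k\in V$. As $o+E\subset B$, we have $\beta_k\le\rho/2$. As $K_p\subset o+kE$, inequality (2) gives
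$$|Z|\ge\frac{\tau}{4(2k)^k}\prod_{j=1}^k\frac{\rho}{\beta_j}.\tag{5}$$

**Step 3: a long axis produces a flat block.** We claim that, for a constant $M=M(d,k,w)\ge1$,
$$\beta_j\le(Mv)^{2^{j-1}}\qquad(1\le j\le k).\tag{6}$$
This is clear if $\beta_j\le1$, so assume $\beta_j>1$.

By (3), both points $y\pm\varepsilon\beta_ie_i$ belong to $K_p$. Hence, for all $q\in X_t$ and all $i$,
$$\varphi_y(p)-\varphi_y(q)\ge2\varepsilon\beta_i\,|e_i\cdot(q-p)|.\tag{7}$$
Consider any $q\in X_t$ with $\varphi_y(q)>\varphi_y(p)-\beta_j$. For $i\ge j$ we have $\beta_i\ge\beta_j$, so (7) yields
$$|e_i\cdot(q-p)|\le\frac1{2\varepsilon}=2k.$$
Moreover, $\varphi_y(p)=g_t(y)\ge0$ and $\beta_j\le\rho/2\le\rho^2/2$, so $q\in Z$ by (1). Since also $p\in Z$, the component of $q-p$ orthogonal to $V$ has length at most $2w$.

It follows that all such points $q$ lie within distance $w'=2w+2k^2$ of the $(j-1)$-flat
$$p+\operatorname{span}(e_1,\dots,e_{j-1}).$$
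So the definition of the clearing number applies to the set $X_t$, with $z=z_y$, $m=|p-z_y|^2$ and $\eta=\beta_j$.

Put $s=T_{j-1}(\beta_j,w')$. Every $q\in X_{t+s}$ satisfies $\varphi_y(q)\le g_t(y)-\beta_j/2$. The right-hand side exceeds $-\rho^2$, so $g_{t+s}(y)\le g_t(y)-\beta_j/2$. Now (4) and Theorem 6 for $j-1$ give
$$\frac{\beta_j}{2}\le9vs\le9v\,C(d,j-1,w')\,\beta_j^{\,1-2^{1-j}}.$$
Thus $\beta_j^{\,2^{1-j}}\le18\,C(d,j-1,w')\,v$, which proves (6).

Finally, (6) and $\beta_j\le\rho$ imply
$$\frac{\rho}{\beta_j}\ge M^{-2^{j-1}}\max\Big\{1,\frac{\rho}{v^{2^{j-1}}}\Big\}.$$
Substituting this into (5) proves the lemma. ∎

*Proof of Theorem 6.* We use induction on $k$, for all $w$ simultaneously. The case $k=0$ is Proposition 5.

Let $k\ge1$, and let $X,z,m$ be as in the definition of $T_k(\eta,w)$, with $k$-flat $A$. Suppose that a point $x_0$ with $|x_0-z|^2>m-\eta/2$ belongs to $X_{\tau-1}$. It suffices to show that $\tau\le C\eta^{1-2^{-k}}$.

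Translate so that $x_0=0$. Let $V$ be the linear subspace parallel to $A$, put $\rho=\sqrt\eta$, and define
$$\varphi(x)=|x|^2-4z\cdot x=2\big(|x-z|^2-|z|^2\big)-|x|^2.$$
Since $|z|^2>m-\eta/2$, every $x\in X$ has $|x-z|^2-|z|^2<\eta/2$. This gives condition (i) of Lemma 7.

The origin is within distance $w$ of $A$. So a point $x\in X$ with $\operatorname{dist}(x,V)>2w$ has $\operatorname{dist}(x,A)>w$, and therefore $|x-z|^2\le m-\eta$. Then $|x-z|^2-|z|^2<-\eta/2$, which gives (ii) with $2w$ in place of $w$.

Lemma 7 and Observation 4 b) now show that
$$c\,\tau\,\frac{\rho^k}{v^{2^k-1}}\le|Z|\le C_1\rho^k.$$
Hence $\tau\le Cv^{2^k-1}$, where $C\ge1$ depends only on $d,k,w$.

If $v=1$, then $\tau\le C$. Otherwise $v=\eta/\tau$, and $\tau^{2^k}\le C\eta^{2^k-1}$. In both cases $\tau\le C\eta^{1-2^{-k}}$. ∎

## 3 Our Construction

We build a set in $\mathbb R^{k+1}$ from copies of an optimal set in $\mathbb R^k$, placed tangentially to concentric spheres. For spheres at constant distance from each other, this is essentially the construction of Ambrus, Nielsen and Wilson [1]. We make that distance a parameter, which lets us control the number of points.

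Call $Y_1,\dots,Y_\ell$ a *nested sequence* if these sets are nonempty and pairwise disjoint, and $Y_{i+1}\subset\operatorname{conv}Y_i$ for all $i<\ell$. The layers of a set form such a sequence.

**Observation 8.** *If $X$ contains a nested sequence of length $\ell$, then $L(X)\ge\ell$.*

Indeed, if $X_t$ contains both $Y_i$ and $Y_{i+1}$, then no point of $Y_{i+1}$ is a vertex of $\operatorname{conv}X_t$. By induction, $X_t$ contains $Y_{t+1},\dots,Y_\ell$.

For $a\ge1$, let $\Lambda_k(a)$ be the maximum layer number of a separated set of diameter at most $a$ in $\mathbb R^k$. In particular, $\Lambda_0(a)=1$. In the next two subsections we fix $k\ge0$ and real numbers $R,h$ with $1\le h\le R/36$, and put
$$a=\sqrt{Rh},\qquad \delta=6a/R\le1.$$

### 3.1 Constructing Base Sets

Let $U$ be a maximal set of unit vectors in $\mathbb R^{k+1}$ with pairwise distances at least $\delta$. Then $|U|=O(\delta^{-k})$. Consider the radii
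$$r_i=R-20hi,\qquad 0\le i\le\lfloor R/(40h)\rfloor.$$
They lie in $[R/2,R]$, and their number is between $R/(40h)$ and $R/h$. The *base sets* are the sets $r_iU$. They have two properties.

First, distinct points of $r_iU$ are at distance at least $R\delta/2=3a$.

Second, $\operatorname{conv}(r_iU)$ contains the ball of radius $r_i-18h$ around the origin. To see this, let $e$ be any unit vector. By maximality there is $u\in U$ with $|e-u|\le\delta$, and then
$$e\cdot r_iu\ge r_i(1-\delta^2/2)\ge r_i-18h.$$

### 3.2 Constructing $S(R,h)$

Take a separated set $Q\subset\mathbb R^k$ of diameter at most $a$ with $\ell=\Lambda_k(a)$ layers. Translate it so that its last layer contains the origin. Then $Q$ lies in the ball of radius $a$, and it contains a nested sequence $Y_1,\dots,Y_\ell$ with $Y_\ell=\{0\}$.

For each $i$ and each $u\in U$, place an isometric copy of $Q$ in the hyperplane through $r_iu$ orthogonal to $u$, with the origin sent to $r_iu$. These copies are the *blocks*, and the blocks with a given $i$ form the $i$-th *shell*. Let $S(R,h)$ be the union of all shells.

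**Lemma 9.** *The set $S(R,h)\subset\mathbb R^{k+1}$ is separated and has diameter at most $4R$. It has at most $A_kR^{k+1}/h$ points, where $A_k\ge1$ depends only on $k$. Moreover,*
$$L(S(R,h))\ge\frac{R}{40h}\,\Lambda_k\big(\sqrt{Rh}\big).$$

*Proof.* A point $x$ of the $i$-th shell satisfies
$$r_i\le|x|\le\sqrt{r_i^2+a^2}\le r_i+h.\tag{8}$$
This bounds the diameter, and shows that different shells are at distance at least $19h$. Different blocks of one shell are at distance at least $3a-2a\ge1$. So the set is separated.

Each block has $O(a^k)$ points. Each shell has $O((R/a)^k)$ blocks, and there are at most $R/h$ shells. This gives the bound on the size.

Within the $i$-th shell, take the union of all copies of $Y_j$, for each $j=1,\dots,\ell$. These unions form a nested sequence ending in $r_iU$. By (8), the next shell lies in the ball of radius $r_i-19h$, hence in $\operatorname{conv}(r_iU)$. The sequences of all shells can therefore be concatenated, and Observation 8 applies. ∎

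Taking $h=1$ gives $\Lambda_{k+1}(4R)\ge\frac R{40}\Lambda_k(\sqrt R)$ for $R\ge36$. Since $\Lambda_k\ge1$ always, induction on $k$ yields
$$\Lambda_k(a)=\Omega\big(a^{2-2^{1-k}}\big)\qquad\text{for all }a\ge1.$$
Inserting this into Lemma 9, we obtain
$$L(S(R,h))=\Omega\big(R^2(Rh)^{-2^{-k}}\big).\tag{9}$$

### 3.3 Passing to General Position

The blocks are degenerate, and an arbitrary perturbation could destroy most layers. We avoid this by moving the layers in the directions of the vertices of a simplex, the smallest defending set in the sense of [11].

**Lemma 10.** *Every finite set $X\subset\mathbb R^d$ has arbitrarily small perturbations in general position with at least $\lfloor L(X)/(d+1)\rfloor$ layers.*

*Proof.* Let $u_0,\dots,u_d$ be unit vectors forming a regular simplex centred at the origin. This simplex contains the ball of radius $1/d$.

Divide the layers, starting from the outside, into $\lfloor L(X)/(d+1)\rfloor$ groups of $d+1$ consecutive layers, ignoring any that are left over. Number the layers in each group $0,\dots,d$. Translate layer $i$ of group $g$ by $\varepsilon_gu_i$, where $\varepsilon_g=\varepsilon(2d)^{-g}$ and $\varepsilon>0$ is small enough to keep all points distinct. Let $G_g$ be the union of the translated layers of group $g$.

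Let $x$ be an original point of group $g+1$. It lies in the convex hull of each original layer of group $g$. Hence $\operatorname{conv}G_g$ contains all the points $x+\varepsilon_gu_i$, and so it contains the ball of radius $\varepsilon_g/d$ around $x$. The point $x$ itself moves only by $\varepsilon_g/(2d)$.

Thus $G_{g+1}$ lies in the interior of $\operatorname{conv}G_g$. This persists under a sufficiently small further perturbation into general position. Observation 8 finishes the proof. ∎

*Proof of the lower bound in Theorem 2.* Let $\Delta^k\le n\le\Delta^{k+1}$. If $k=0$, take $\lfloor n\rfloor$ consecutive integer points on a line. They have $\Omega(n)$ layers and diameter less than $\Delta$.

If $k\ge1$, put
$$R=\frac{\Delta}{36A_k},\qquad h=\max\Big\{1,\ \frac{A_kR^{k+1}}{n}\Big\}.$$
If $R<36$, then $n$ and $\Delta$ are bounded, and a single point suffices. Otherwise, $n\ge\Delta^k$ gives $h\le R/36$, and $n\le\Delta^{k+1}$ gives $h\le\Delta^{k+1}/n$.

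The set $S(R,h)\subset\mathbb R^{k+1}\subset\mathbb R^d$ has at most $n$ points and diameter less than $\Delta$. Since $Rh\le\Delta^{k+2}/n$, estimate (9) shows that it has
$$\Omega\Big(\Delta^2\big(n/\Delta^{k+2}\big)^{2^{-k}}\Big)$$
layers.

In both cases, apply Lemma 10 and rescale slightly to restore separation. The diameter stays at most $\Delta$, and the layer number decreases by at most a constant factor. ∎

## 4 Proof of the upper bound

Since Theorem 6 is proved, Lemma 7 is available for all $1\le k\le d$. We apply it once more, to the whole set.

*Proof of the upper bound in Theorem 2.* Let $X$ be a nonempty separated set with at most $n$ points and diameter at most $\Delta$. Put $\tau=L(X)$, and translate $X$ so that $0\in X_{\tau-1}$.

Apply Lemma 7 with $V=\mathbb R^d$, $w=1$, $\rho=2\Delta$ and $\varphi(x)=|x|^2$. Condition (i) holds because $|x|\le\Delta$ on $X$, and condition (ii) is vacuous. We get
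$$|X|\ge c\,\tau\prod_{j=1}^d\max\Big\{1,\frac{\rho}{v^{2^{j-1}}}\Big\},\qquad v=\max\{1,\rho^2/\tau\}.\tag{10}$$

Suppose first that $v=1$. Then $c\tau\rho^d\le|X|\le(2\Delta+1)^d$, so $\tau=O(1)$. This suffices, because $2^{k+1}\ge k+2$ implies $\Delta^2(n/\Delta^{k+2})^{2^{-k}}\ge1$.

Otherwise $v=\rho^2/\tau$. In (10), bound the first $k$ factors from below by $\rho/v^{2^{j-1}}$ and the others by $1$. This gives
$$n\ge c\,\tau\,\frac{\rho^k}{v^{2^k-1}}=c\,\tau^{2^k}\rho^{\,k+2-2^{k+1}}.$$
Solving for $\tau$, we find
$$\tau\le c^{-2^{-k}}\rho^2\big(n/\rho^{k+2}\big)^{2^{-k}}.$$
As $\rho=2\Delta$, this is the required bound. ∎

*Proof of Theorem 1.* Scale $X$ so that its minimum distance is $1$. Then it has at most $n=(3\Delta)^d$ points. Theorem 2 with $k=d-1$ gives
$$L(X)=O\big(\Delta^2\,(3^d/\Delta)^{2^{1-d}}\big)=O\big(\Delta^{2-2^{1-d}}\big).\qquad∎$$

*Proof of Corollary 3.* An evenly distributed set of $n$ points has spread $O(n^{1/d})$, so the upper bound follows from Theorem 1.

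The matching lower bound is due to [1]. It also follows from Theorem 2 with $k=d-1$ and $\Delta=n^{1/d}$. Add points of a unit grid next to that example until there are exactly $n$ points, keeping the set separated and of diameter $O(n^{1/d})$. By Observation 8 the layer number does not decrease. Finally, scale the set into the unit ball. ∎

## 5 Concluding Remarks

Theorem 2 also explains why sets with few peeling sequences, such as those in [11], must have large spread. Let $d\ge2$, and let $X$ have $n$ points, spread $\Delta$, and layers of sizes $n_1,\dots,n_L$. Deleting the layers one after another, each in an arbitrary order, gives a valid peeling sequence. By the convexity of $x\log x$ and the case $k=1$ of Theorem 2, the number of peeling sequences is at least
$$\prod_{i=1}^L n_i!\ \ge\ \Big(\frac{n}{eL}\Big)^n\ \ge\ \Big(c_d\sqrt{n/\Delta}\Big)^n$$
for some $c_d>0$. Hence, in any fixed dimension, a set with only $2^{O(n)}$ peeling sequences has spread $\Omega(n)$.

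We have made no attempt to optimise the constants, and those in Lemma 7 deteriorate quickly as $d$ grows. The order of magnitude in Theorem 2, however, does not depend on $d$ once $d\ge k+1$. This suggests the following question.

**Open Problem 11.** For fixed $k$, does the upper bound in Theorem 2 hold with a constant independent of $d$? In particular, is there an absolute constant $C$ such that every set of $n$ points of spread $\Delta$, in any dimension, has at most $C\sqrt{n\Delta}$ convex layers?
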